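\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the connection formulas for the second Painlev\'e equation with large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\\
Long and Zeng classified the real solutions of the homogeneous second Painlev\'e equation for which $q(0)^4-q'(0)^2$ is large, and computed the parameters of their behavior at $\pm\infty$. We give a short proof of both of their theorems, with several signs and constants corrected. The Stokes multipliers are evaluated as determinants at the origin of the spectral plane, after a single contraction estimate along straight rays. The proof uses no Stokes graph and no Airy approximation, and it improves the error terms from $o(1)$ to the reciprocal of the large parameter.

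\section{Introduction}

A real solution of the homogeneous second Painlev\'e equation (PII)
\begin{equation}\label{PII}
q''=2q^3+tq
\end{equation}
is determined by its Stokes multipliers $s_k$, whose definition is recalled below. They satisfy
\begin{equation}\label{cubic}
s_{k+3}=-s_k,\qquad s_2(1-s_1s_3)=s_1+s_3,\qquad s_3=\overline{s_1},\quad s_2\in\mathbb R.
\end{equation}
The behavior of $q$ at infinity is known in terms of these numbers; see \cite{FIKN,BI} and \cite[Section 1]{Bothner}. As $t\to-\infty$ there are three types.
\begin{enumerate}
\item[(N1)] If $|s_1|<1$, then
$q=d|t|^{-1/4}\cos\big(\frac23|t|^{3/2}-\frac34d^2\ln|t|+\phi\big)+O(|t|^{-7/10})$, with $d\ge0$ and
\[
d^2=-\tfrac1\pi\ln(1-|s_1|^2),\qquad
\phi=-\tfrac32d^2\ln2+\arg\Gamma(\tfrac i2d^2)-\tfrac\pi4-\arg s_1 .
\]
\item[(N2)] If $|s_1|=1$, then $s_1=i\epsilon$ with $\epsilon=\pm1$, and $q=-\epsilon\sqrt{|t|/2}+O(|t|^{-5/2})$. The remaining parameter is $h=-s_2/(2^{7/4}\sqrt\pi)$, the coefficient of the exponentially small term $|t|^{-1/4}\exp(-\frac{2\sqrt2}{3}|t|^{3/2})$.
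\item[(N3)] If $|s_1|>1$, then, away from its poles, $q$ has the leading term
$\sqrt{|t|}\big/\sin\big(\frac23|t|^{3/2}+\frac32\beta\ln|t|+\varphi\big)$, with
\[
\beta=\tfrac1{2\pi}\ln(|s_1|^2-1),\qquad
\varphi=3\beta\ln2-\arg\Gamma(\tfrac12+i\beta)-\arg s_1 .
\]
\end{enumerate}
As $t\to+\infty$ there are two types.
\begin{enumerate}
\item[(P1)] If $s_2\ne0$, then, away from its poles, $q$ has the leading term
$\sigma\sqrt{t/2}\,\cot\big(\frac{\sqrt2}3t^{3/2}+\frac34\gamma\ln t+\chi\big)$, with $\sigma=\sgn s_2$ and
\[
\gamma=\tfrac1\pi\ln|s_2|,\qquad
\chi=\tfrac74\gamma\ln2-\tfrac12\arg\Gamma(\tfrac12+i\gamma)-\tfrac12\arg(1+s_2s_3)+\tfrac\pi2 .
\]
\item[(P2)] If $s_2=0$, then $q=(\kappa+o(1))\Ai(t)$ with $\kappa=-\im s_1$.
\end{enumerate}

Let $q(t;a,b)$ be the solution with $q(0)=a$ and $q'(0)=b$. The connection problem considered here is to find its type and its parameters from $(a,b)$. Fornberg and Weideman \cite{FW} explored the $(a,b)$ plane numerically, and Bender, Komijani and Wang \cite{BK,BKW} studied the separatrix values on the coordinate axes as nonlinear eigenvalues. Long and Zeng \cite{LZ} gave an asymptotic answer. They write
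\begin{equation}\label{scale}
\xi=|a^4-b^2|^{3/4},\qquad a=\xi^{1/3}A,\qquad b=\xi^{2/3}B,
\end{equation}
let $\xi\to+\infty$ with $A$ and $B$ bounded, and treat the two cases
\[
\text{(i)}\quad A^4-B^2=1,\qquad\qquad \text{(ii)}\quad A^4-B^2=-1 .
\]

Their proof reduces the Lax pair to a scalar equation with an apparent singularity and with turning points that depend on $\xi$. It then uses the Stokes graph, the uniform Airy approximation of Bassom, Clarkson, Law and McLeod \cite{BCLM} at two turning points in each case, and a matching along a finite Stokes line. The same method has been used for the first Painlev\'e equation \cite{LLLZ,LL,LJL}. We know of no other proof of the theorems of \cite{LZ}.

Our proof rests on two observations. First, at $t=0$ the recessive solutions we need can be followed along straight rays from infinity to the origin, at a fixed distance from the turning points. Their determinants at the origin give the multipliers that are not small. Second, the exponentially small quantity that decides the type, namely $s_2$ in case (i) and $1-|s_1|^2$ in case (ii), then follows from \eqref{cubic}.

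The tools are classical. The expression of Stokes multipliers by Wronskians is Sibuya's \cite{Sibuya}. Computing connection coefficients along paths that avoid turning points is standard in the complex WKB method; see Fedoryuk \cite{Fedoryuk}, Fujii\'e, Lasser and N\'ed\'elec \cite{FLN} for systems, and Masoero \cite{Masoero} for an application to the first Painlev\'e equation. We diagonalize by Kato's transport equation \cite{Kato}. Its continuation around a turning point was used in adiabatic theory by Joye, Kunz and Pfister \cite{JKP}; see also \cite{Joye}. All the estimates we need are proved below.

Besides the classification above, we use only the definition of the multipliers, in the normalization of \cite{FIKN,Bothner}. At $t=0$ the linear system attached to PII is
\begin{equation}\label{lax}
\frac{d\Psi}{d\lambda}=
\begin{pmatrix}-i(4\lambda^2+2a^2)&4ia\lambda-2b\\-4ia\lambda-2b&i(4\lambda^2+2a^2)\end{pmatrix}\Psi .
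\end{equation}
Let $\sigma_3=\operatorname{diag}(1,-1)$. For each $k\in\mathbb Z$ there is a unique entire solution with
$\Psi_k=(I+O(\lambda^{-1}))e^{-\frac43i\lambda^3\sigma_3}$ as $\lambda\to\infty$ in $(k-2)\pi/3<\arg\lambda<k\pi/3$. One has $\Psi_{k+1}=\Psi_kS_k$, where
$S_k=\left(\begin{smallmatrix}1&s_k\\0&1\end{smallmatrix}\right)$ for even $k$ and
$S_k=\left(\begin{smallmatrix}1&0\\s_k&1\end{smallmatrix}\right)$ for odd $k$.
Let $y_k$ be the first column of $\Psi_k$ for even $k$ and the second column for odd $k$. Up to a factor, $y_k$ is the only solution that decays along a ray in $(k-1)\pi/3<\arg\lambda<k\pi/3$. The definitions say that
\begin{equation}\label{rec}
y_{k+1}=y_{k-1}+s_ky_k,\qquad \det(y_k,y_{k+1})=(-1)^k .
\end{equation}
These facts, and the first two relations in \eqref{cubic}, also hold for complex $a$ and $b$.

Section 2 states the two theorems. Section 3 deduces them from two lemmas on the multipliers, which are proved in Section 4.

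\section{Main results}

Fix $A_0>1$ and assume throughout that $|A|\le A_0$. All estimates are uniform in $(A,B)$, so $A$ and $B$ may depend on $\xi$. Put
\begin{equation}\label{w}
w(s)=s^2\sqrt{1+\frac{A^4-B^2}{4s^4}},\qquad E_1=\frac16\,\mathrm B\Big(\frac12,\frac14\Big),
\end{equation}
where the root is principal and $\mathrm B(\cdot,\cdot)$ is the beta function. An integral that starts at a zero $\alpha$ of $w$ is taken along the ray $s=\alpha x$, $x\ge1$, on which $w=\alpha^2\sqrt{x^4-1}$.

In case (i) define real numbers $E_2$ and $E_3$ by
\begin{equation}\label{E}
E_2+iE_3=\frac{3(1+i)BE_1}{8A}+\frac{\pi i}8
+\frac{2A^2-(B/A)^2}{8}\int_{\frac{1-i}2}^\infty\frac{ds}{\big(s+\frac B{2A}\big)w(s)} .
\end{equation}

\begin{theorem}\label{thm1}
In case (i) there are an integer $n_0$ and continuous functions $f_{n_0}<f_{n_0+1}<\cdots$ of $(A,B)$, with
\begin{equation}\label{fn}
f_n=\left[\frac{n\pi-\frac\pi2+2E_3+O(n^{-1})}{2E_1}\right]^{4/3},
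\end{equation}
such that the following holds. On the curve $\Gamma_n:\ a^4-b^2=f_n$, the solution $q(t;a,b)$ is of type {\rm(P2)}, and
\[
\kappa=(-1)^nA^{-1}e^{2E_1\xi-2E_2+O(1/\xi)} .
\]
If $f_n<a^4-b^2<f_{n+1}$, it is of type {\rm(P1)}, with $\sigma=(-1)^{n+1}\sgn a$ and
\begin{align*}
\gamma&=\tfrac1\pi\big(-2E_1\xi+2E_2+\ln|2A\cos\Theta|\big)+O(\xi^{-1}),\\
\chi&=\tfrac74\gamma\ln2-\tfrac12\arg\Gamma(\tfrac12+i\gamma)+\Theta+O(\xi^{-1})\pmod\pi,
\end{align*}
where $\Theta=2E_1\xi-2E_3+O(\xi^{-1})$.
\end{theorem}

In case (ii) let $\ell(s)=\log(1+2As/B)$ be the principal logarithm, take $\arg B\in\{0,\pi\}$, and put
\begin{equation}\label{F}
\begin{split}
F_1&=\frac12\int_{1/\sqrt2}^\infty\left[\frac{A(1-A^2)}{2As+B}-\frac{s\,\ell(s)}{s^2+\frac12}\right]\frac{ds}{w(s)},\\
F_2&=\frac i2\int_{i/\sqrt2}^\infty\left[\frac{A(1+A^2)}{2As+B}-\frac{s\,\ell(s)}{s^2-\frac12}\right]\frac{ds}{w(s)}+\frac i2\log B .
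\end{split}
\end{equation}
If $AB<0$, the point $-B/(2A)$ lies on the first path, and we pass above it. We shall see that $e^{2F_1}>0$, and $F_1$ is understood to be reduced modulo $\pi i$ to a real number. At the two points where $B=-\sqrt2A$, it is defined by continuity.

\begin{theorem}\label{thm2}
In case (ii) there are an integer $n_0$ and continuous functions $g_{n_0}<g_{n_0+1}<\cdots$ of $(A,B)$, with
\begin{equation}\label{gn}
g_n=\left[\frac{(n-1)\pi+\frac\pi2\sgn b-2F_2+O(n^{-1})}{2\sqrt2E_1}\right]^{4/3},
\end{equation}
such that the following holds. On the curve $\Sigma_n:\ b^2-a^4=g_n$, the solution $q(t;a,b)$ is of type {\rm(N2)}, and
\[
\epsilon=(-1)^{n-1}\sgn b,\qquad
h=\frac{B}{2^{7/4}\sqrt\pi}\,e^{2\sqrt2E_1\xi-2F_1+O(1/\xi)} .
\]
Suppose that $g_n<b^2-a^4<g_{n+1}$. If $n$ is even, the solution is of type {\rm(N1)}, with
\begin{align*}
d^2&=-\frac1\pi\ln\frac{2\cos\Theta}B+\frac{2\sqrt2E_1\xi-2F_1}\pi+O(\xi^{-1}),\\
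\phi&=-\tfrac32d^2\ln2+\arg\Gamma(\tfrac i2d^2)+\Theta+\tfrac{3\pi}4\pmod{2\pi}.
\end{align*}
If $n$ is odd, it is of type {\rm(N3)}, with
\begin{align*}
\beta&=\frac1{2\pi}\ln\Big(-\frac{2\cos\Theta}B\Big)-\frac{2\sqrt2E_1\xi-2F_1}{2\pi}+O(\xi^{-1}),\\
\varphi&=3\beta\ln2-\arg\Gamma(\tfrac12+i\beta)+\Theta+\pi\pmod{2\pi}.
\end{align*}
Here $\Theta=2\sqrt2E_1\xi+2F_2+O(\xi^{-1})$.
\end{theorem}

The nonlinear eigenvalues of \cite{BK,BKW} are a special case.

\begin{corollary}\label{cor}
For fixed $b$ there are $a_n\uparrow+\infty$ such that $q(t;a_n,b)$ is of type {\rm(P2)}. For fixed $a$ there are $b_n\uparrow+\infty$ such that $q(t;a,b_n)$ is of type {\rm(N2)}. They satisfy
\[
a_n^4-b^2=\left[\frac{n\pi+o(1)}{2E_1}\right]^{4/3},\qquad
b_n^2-a^4=\left[\frac{n\pi-\frac\pi2+o(1)}{2\sqrt2E_1}\right]^{4/3}.
\]
\end{corollary}

\begin{remark}
These are Theorems 1 and 2 and Corollaries 1 and 2 of \cite{LZ}, with the same $E_j$ and $F_j$. There the curves are listed from $n=1$, but they are derived from the limit $\xi\to+\infty$, which describes large $n$. We make this explicit through $n_0$, and the index of a curve is the one given by \eqref{fn} or \eqref{gn}. Neither proof counts the curves in a bounded range of $\xi$.
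\end{remark}

\begin{remark}
We have corrected the following points in the arXiv version of \cite{LZ}.
\begin{enumerate}
\item[(a)] In $\chi$, the phase $\Theta$ is printed with a minus sign. Lemma 1 of \cite{LZ}, which agrees with our Lemma \ref{lem1}, gives the plus sign.
\item[(b)] The multipliers in Lemma 2 of \cite{LZ} are the negatives of ours. This reverses the sign of $h$ and shifts $\phi$ and $\varphi$ by $\pi$. Our signs agree with the value of $\epsilon$ in Theorem 2 of \cite{LZ}, and with the intermediate formula $s_{-1}=-id_1/d_2$ in its Section 4.2.
\item[(c)] The parities of the (N1) and (N3) regions are interchanged there, which makes the arguments of the logarithms negative. In $d^2$ and $\beta$, the sign of $F_1$ is reversed and the error term inside the cosine is omitted.
\item[(d)] The formulas quoted there for (N1) and (N3) lack the term $-\pi/4$ in $\phi$ and have an extra $-1$ in $\beta$; compare \cite[Section 1]{Bothner}.
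\end{enumerate}
\end{remark}

\section{Proof of the main results}

We keep $A$ and $B$ real, but let $\xi$ in $a=\xi^{1/3}A$, $b=\xi^{2/3}B$ range over the sector
\[
S=\{\xi:\ |\xi|>\xi_0,\ |\arg\xi|<\pi/12\},
\]
where $\xi_0$ is large. The letter $R$ denotes a remainder, not always the same, which is $O(\xi^{-1})$, holomorphic in $\xi\in S$, and continuous in $(\xi,A,B)$. By Cauchy's estimate,
\begin{equation}\label{cauchy}
\partial_\xi R=O(\xi^{-2})\qquad\text{as }\xi\to+\infty .
\end{equation}

\begin{lemma}\label{lem1}
In case (i), $s_1=A^{-1}\exp\big(2(1+i)E_1\xi-2(E_2+iE_3)+R\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
For real $\xi$, Lemma \ref{lem1} gives $s_1=\sgn(a)|s_1|e^{i\Theta}$, where
\[
|s_1|=|A|^{-1}e^{2E_1\xi-2E_2+\re R},\qquad \Theta=2E_1\xi-2E_3+\im R .
\]
By \eqref{cauchy}, $\Theta$ is strictly increasing for large $\xi$. So for large $n$ the equation $\Theta=n\pi-\pi/2$ has exactly one large root $\xi_n$, which is continuous in $(A,B)$. Then $f_n=\xi_n^{4/3}$ satisfies \eqref{fn}. From \eqref{cubic},
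\[
s_2=-\sgn(a)\,\frac{2|s_1|\cos\Theta}{|s_1|^2-1},\qquad
1+s_2s_3=\frac{1+s_3^2}{1-|s_1|^2}=-e^{-2i\Theta}\big(1+O(|s_1|^{-2})\big).
\]
On $\Gamma_n$ we get $s_2=0$ and $\kappa=-\im s_1=(-1)^n\sgn(a)|s_1|$. Between $\Gamma_n$ and $\Gamma_{n+1}$ the sign of $\cos\Theta$ is $(-1)^n$, so $s_2\neq0$. Inserting the last display in (P1) gives $\sigma$, $\gamma$ and $\chi$.
\end{proof}

\begin{lemma}\label{lem2}
In case (ii), $e^{2F_1}$ is positive, $F_2$ is real, both are continuous in $(A,B)$, and
\[
s_2=-B\exp\big(2\sqrt2E_1\xi-2F_1+R\big),\qquad
s_3=-\exp\big(2\sqrt2\,iE_1\xi+2iF_2+R\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}]
For real $\xi$ we have $s_1=\overline{s_3}=-|s_1|e^{-i\Theta}$, where $|s_1|=1+O(\xi^{-1})$ and $\Theta=2\sqrt2E_1\xi+2F_2+\im R$. Again $\Theta$ is strictly increasing for large $\xi$. Let $\xi_n$ be the large root of $\Theta=(n-1)\pi+\frac\pi2\sgn b$. Then $g_n=\xi_n^{4/3}$ satisfies \eqref{gn}. From \eqref{cubic},
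\[
1-|s_1|^2=\frac{2\re s_1}{s_2}=\frac{2\cos\Theta}B\,e^{-2\sqrt2E_1\xi+2F_1+O(1/\xi)} .
\]
On $\Sigma_n$ this vanishes, and $s_1=i(-1)^{n-1}\sgn b$. Between $\Sigma_n$ and $\Sigma_{n+1}$ it has the sign $(-1)^n$. The types and parameters now follow from (N1)--(N3), since $-\arg s_1=\Theta+\pi$ modulo $2\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Along each of the two half-lines the corresponding phase $\Theta$ is continuous and tends to $+\infty$. So the half-line meets $\Gamma_n$, respectively $\Sigma_n$, for every large $n$; take the first intersection. For fixed $b$ we have $(A,B)\to(1,0)$. At that point the last term of \eqref{E} is $\frac i2\int_1^\infty x^{-1}(x^4-1)^{-1/2}dx=\pi i/8$, so $E_3\to\pi/4$. For fixed $a$ we have $(A,B)\to(0,1)$, so $F_2\to0$.
\end{proof}

\section{Asymptotics along rays and proofs of the lemmas}

Put $\lambda=-i\xi^{1/3}\eta$, and let a prime denote $d/d\eta$. System \eqref{lax} becomes
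\begin{equation}\label{sys}
Y'=\xi MY,\qquad
M=\begin{pmatrix}4\eta^2-2A^2&-2i(2A\eta-B)\\2i(2A\eta+B)&2A^2-4\eta^2\end{pmatrix},\qquad M^2=16w^2I,
\end{equation}
with $w=w(\eta)$ as in \eqref{w}. The turning points are the four roots of $\alpha^4=-(A^4-B^2)/4$. Cut the Riemann sphere along the four segments $[0,\alpha]$. The remaining domain $D$ is simply connected. The matrix $N=M/(4w)$ is holomorphic in $D$, with $N^2=I$ and $N(\infty)=\sigma_3$. Since $N'$ anticommutes with $N$,
\[
N'N=\tfrac12[N',N]=\frac{[M',M]}{32w^2}.
\]
This matrix is traceless and rational, has poles only at turning points, and is $O(\eta^{-2})$ at infinity. Define $T$ in $D$ by Kato's equation
\[
T'=\tfrac12N'NT,\qquad T(\infty)=I .
\]
Then $\det T=1$, and $(T^{-1}NT)'=T^{-1}\big(N'+\frac12[N,N'N]\big)T=0$, so $T^{-1}NT=\sigma_3$. The matrix $T^{-1}T'=\frac12T^{-1}N'NT$ therefore anticommutes with $\sigma_3$. In other words,
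\[
T^{-1}T'=\begin{pmatrix}0&c_1\\c_2&0\end{pmatrix},\qquad c_1,c_2=O(\eta^{-2})\quad(\eta\to\infty).
\]
Let $\zeta$ be the primitive of $4w$ with $\zeta=\frac43\eta^3+O(\eta^{-1})$. Neither $T$ nor $\zeta$ depends on $\xi$. The WKB matrix $\Phi=Te^{\xi\zeta\sigma_3}$ satisfies
\begin{equation}\label{Phi}
\Phi'=\big(\xi M+\tfrac12N'N\big)\Phi,\qquad N=\Phi\sigma_3\Phi^{-1},\qquad\det\Phi=1 .
\end{equation}
By the first equation, $\Phi$ continues holomorphically from each of the four sectors between the cuts to the whole disc $|\eta|<1/\sqrt2$.

For vectors, write $y\simeq U$ if $|y-U|=O(|U|/|\xi|)$ for $\xi\in S$.

\begin{lemma}\label{ray}
Suppose that the ray $L_k:\ \arg\eta=(k+1)\pi/3$ contains no turning point. Let $(U,V)$ be the limit of $\Phi$ at $0$ along $L_k$. Then $y_k(0)\simeq U$ for even $k$, and $y_k(0)\simeq V$ for odd $k$. Moreover $y_k(0)$ is holomorphic in $\xi$ and continuous in $(\xi,A,B)$.
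\end{lemma}

\begin{proof}
On $L_k$, with $r=|\eta|$, we have
\[
\frac{d\zeta}{dr}=4(-1)^{k+1}\sqrt{r^4+\tfrac14e^{i\psi}},
\]
where $\psi\in(-\pi,\pi]$ is a multiple of $\pi/3$. As $L_k$ contains no turning point, $|\psi|\le2\pi/3$. So the root is bounded away from zero and its argument lies in $[-\pi/3,\pi/3]$. Hence, for some $c>0$,
\begin{equation}\label{decay}
(-1)^k\frac d{dr}\re(\xi\zeta)\le-c|\xi|\qquad(\xi\in S,\ r>0).
\end{equation}
Let $k$ be even. The substitution $Y=e^{\xi\zeta}T\binom uv$ turns \eqref{sys} into $u'=-c_1v$ and $v'=-2\xi\zeta'v-c_2u$. We solve these equations on $L_k$ in the form
\[
u(\eta)=1+\int_\eta^\infty c_1v\,ds,\qquad
v(\eta)=\int_\eta^\infty e^{2\xi(\zeta(s)-\zeta(\eta))}c_2u\,ds .
\]
The functions $c_1,c_2$ are bounded and integrable on $L_k$, and $T^{\pm1}$ are bounded there, uniformly on the compact set of parameters $(A,B)$. In the supremum norm the first integral operator is thus bounded, and by \eqref{decay} the second has norm $O(\xi^{-1})$. For large $\xi_0$ the iteration converges uniformly, which gives the stated dependence on parameters, and
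\[
u=1+O(\xi^{-1}),\qquad v=O(\xi^{-1})
\]
on the whole ray, including the origin. Also $(u,v)\to(1,0)$ at infinity. So $Y$ decays along $L_k$ and has the normalization of $y_k$. On $L_k$ we have $\arg\lambda=(2k-1)\pi/6+\frac13\arg\xi$, which lies in the sector where $y_k$ decays. Hence $Y=y_k$. For odd $k$, exchange the two components and replace $\zeta$ by $-\zeta$.
\end{proof}

It remains to compare the values of $\Phi$ on the two sides of a cut, which can be done exactly. The substitution $s=\alpha x$ gives, as $\eta\to\infty$ along the ray through $\alpha$,
\begin{equation}\label{ints}
\int_\alpha^\infty\frac{ds}w=\frac{3E_1}{2\alpha},\qquad
\int_\alpha^\eta\frac{s\,ds}w=\ln\frac{\sqrt2\,\eta}\alpha+o(1).
\end{equation}
The identity $3w=(sw)'-2\alpha^4/w$ then gives
\begin{equation}\label{action}
\int_\alpha^\eta w\,ds=\tfrac13\eta^3-\alpha^3E_1+o(1).
\end{equation}

\begin{lemma}\label{jump}
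Let $\Phi_+$ and $\Phi_-$ be the continuations of $\Phi$ from the sectors on the counterclockwise and clockwise sides of the cut $[0,\alpha]$. Then
\begin{equation}\label{J}
\Phi_+=\Phi_-\begin{pmatrix}0&-K_\alpha\\1/K_\alpha&0\end{pmatrix},
\end{equation}
where $K_\alpha\ne0$ is continuous in $(A,B)$. If $2A\alpha+B\ne0$, then
\begin{equation}\label{K}
K_\alpha=e^{-8\alpha^3E_1\xi}\lim_{\eta\to\infty}\frac{4\eta^2}{2A\eta+B}\exp\int_\alpha^\eta\omega\,ds,\qquad
\omega=\frac1w\left(\frac{2As^2-A^3}{2As+B}-2s\right).
\end{equation}
The path is indented if it meets the zero of $2As+B$.
\end{lemma}

\begin{proof}
By \eqref{Phi}, the matrix $\Phi_-^{-1}\Phi_+$ is constant and has determinant $1$. It anticommutes with $\sigma_3$, because $N$ changes sign across the cut. This proves \eqref{J}. Continuity follows from that of $\Phi$.

The second column $\tau$ of $T$ satisfies $N\tau=-\tau$, and hence $\tau'=-\frac12N'\tau$. The second components of these equations read
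\[
N_{21}\tau_1=-(1+N_{22})\tau_2,\qquad 2\tau_2'=-N_{21}'\tau_1-N_{22}'\tau_2 .
\]
Here $N_{21}=i(2A\eta+B)/(2w)$ and $N_{22}=(A^2-2\eta^2)/(2w)$. Eliminating $\tau_1$, we get
\[
\frac{2\tau_2'}{\tau_2}=\frac{N_{21}'}{N_{21}}-N_{21}\Big(\frac{N_{22}}{N_{21}}\Big)'=\frac{N_{21}'}{N_{21}}-\omega .
\]
Therefore, for a constant $C$,
\[
\Phi_{22}=CN_{21}^{1/2}e^{-J/2},\qquad J(\eta)=\int_\alpha^\eta(8\xi w+\omega)\,ds .
\]
A small counterclockwise turn around $\alpha$ leads from the minus side of the cut to the plus side. It changes the sign of $J$. It also multiplies $N_{21}^{1/2}$, which is $(\eta-\alpha)^{-1/4}$ times a holomorphic function, by $-i$. Thus
\[
(\Phi_+)_{22}(\Phi_-)_{22}=-iC^2N_{21},
\]
with $N_{21}$ taken on the minus side. By \eqref{J} and \eqref{Phi}, the same product equals $-K_\alpha(\Phi_-)_{21}(\Phi_-)_{22}=-\frac12K_\alpha N_{21}$. So $K_\alpha=2iC^2$. Finally, $\Phi_{22}\sim e^{-\frac43\xi\eta^3}$ at infinity, so $C^2=\lim N_{21}^{-1}e^{J-\frac83\xi\eta^3}$. With \eqref{action}, this is \eqref{K}.
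\end{proof}

If $U$ and $V$ are the columns of one determination of $\Phi(0)$, their exponential factors are reciprocal. Hence $|U|\,|V|=O(1)$, while $\det(U,V)=1$. For nonzero scalars $\mu$ and $\nu$ it follows that
\begin{equation}\label{det}
y\simeq\mu U,\quad \tilde y\simeq\nu V\quad\Longrightarrow\quad\det(y,\tilde y)=\mu\nu\big(1+O(\xi^{-1})\big).
\end{equation}

\subsection{Case one: $A^4-B^2=1$}

\begin{proof}[Proof of Lemma \ref{lem1}]
Take $\alpha=(1-i)/2$. The rays $L_{-3}$ and $L_{-1}$ have arguments $-2\pi/3$ and $0$. They lie in the sectors on the minus and plus sides of $[0,\alpha]$. With $\Phi_-(0)=(U,V)$, Lemmas \ref{ray} and \ref{jump} give $y_{-3}(0)\simeq V$ and $y_{-1}(0)\simeq-K_\alpha U$. By \eqref{rec} and \eqref{det},
\[
s_1=-s_{-2}=\det(y_{-3},y_{-1})=K_\alpha e^{R}.
\]
To evaluate $K_\alpha$, note that $|A|\ge1$ and divide:
\[
\omega=-\frac1w\left(s+\frac B{2A}+\frac{2A^2-(B/A)^2}{4\big(s+\frac B{2A}\big)}\right).
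\]
By \eqref{ints} and \eqref{E}, $\int_\alpha^\eta\omega\,ds=-\log(2\eta)-2(E_2+iE_3)+o(1)$. Since $-8\alpha^3=2(1+i)$, formula \eqref{K} gives $K_\alpha=A^{-1}e^{2(1+i)E_1\xi-2(E_2+iE_3)}$.
\end{proof}

\subsection{Case two: $A^4-B^2=-1$}

\begin{proof}[Proof of Lemma \ref{lem2}]
Write $K$ and $\widetilde K$ for $K_\alpha$ at $\alpha=1/\sqrt2$ and $\alpha=i/\sqrt2$. The rays $L_{-2}$, $L_0$ and $L_1$ lie in the fourth, first and second quadrants. Let $(U,V)$ be the value of $\Phi(0)$ from the first quadrant. Lemmas \ref{ray} and \ref{jump} give
\[
y_{-2}(0)\simeq-V/K,\qquad y_0(0)\simeq U,\qquad y_1(0)\simeq-\widetilde KU .
\]
By \eqref{rec}, \eqref{det} and $s_{k+3}=-s_k$,
\begin{equation}\label{two}
s_2=\det(y_0,y_{-2})=-\frac{e^R}K,\qquad
1+s_2s_3=\det(y_{-2},y_1)=-\frac{\widetilde K}K\,e^R .
\end{equation}

We evaluate $K$ and $\widetilde K$ together, assuming first that $B\ne-\sqrt2A$. The function $\rho=(s^2-\alpha^2)/w$ vanishes at $\alpha$ and is $1+O(s^{-2})$ at infinity. Moreover
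\[
\rho'=\frac{2\alpha^2s}{(s^2+\alpha^2)w},\qquad
\omega=\rho\,\ell'+\frac{A(2\alpha^2-A^2)}{(2As+B)w}-\frac{2s}w .
\]
Integrating $\rho\,\ell'$ by parts and using \eqref{ints}, we find
\begin{gather*}
\int_\alpha^\eta\omega\,ds=\ell(\eta)-2\ln\frac{\sqrt2\,\eta}\alpha+X_\alpha+o(1),\\
X_\alpha=\int_\alpha^\infty\left[\frac{A(2\alpha^2-A^2)}{2As+B}-\frac{2\alpha^2s\,\ell(s)}{s^2+\alpha^2}\right]\frac{ds}w .
\end{gather*}
So \eqref{K} reads $K_\alpha=2\alpha^2B^{-1}e^{X_\alpha-8\alpha^3E_1\xi}$. By \eqref{F}, $e^{X_\alpha}$ equals $e^{2F_1}$ at $\alpha=1/\sqrt2$ and $Be^{2iF_2}$ at $\alpha=i/\sqrt2$. Hence
\[
K=B^{-1}e^{-2\sqrt2E_1\xi+2F_1},\qquad \widetilde K=-e^{2\sqrt2\,iE_1\xi+2iF_2}.
\]
The continuity of $F_2$ is clear from \eqref{F}. As $K$ is continuous and nonzero, $e^{2F_1}$ extends continuously and without zeros to the points $B=-\sqrt2A$, and both formulas hold there too.

The first relation in \eqref{two} is now the formula for $s_2$. Dividing the second by the first gives $s_3=\widetilde K\big(1+O(\xi^{-1})\big)+O(K)$. The ratio $K/\widetilde K$ is exponentially small in $S$, so $s_3=\widetilde Ke^R$.

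Finally, let $\xi\to+\infty$ with $(A,B)$ fixed. Since $s_2$ is real, so is $e^{2F_1}$. This function has no zeros on the two arcs $B=\pm\sqrt{1+A^4}$ and equals $1$ at $A=0$, so it is positive. Also $|s_3|\to e^{-2\im F_2}$ and $|s_2|\to\infty$. By \eqref{cubic}, $1-|s_3|^2=2\re s_3/s_2\to0$, so $F_2$ is real.
\end{proof}

\end{document}
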